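\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\gG}{\mathcal{G}}
\newcommand{\gS}{\mathcal{S}}
\newcommand{\gC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\LiegG}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\linv}[1]{\overleftarrow{#1}}
\DeclareMathOperator{\bigS}{S}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{examples}[thm]{Examples}

\numberwithin{equation}{section}

\title{A direct proof of the reduction theorem for homotopy Poisson actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Mehta's reduction theorem for symplectic $Q$-manifolds. One argument covers every degree and every acting group, connected or not. It uses no Poisson brackets on the manifold being reduced, and it applies equally to singular quotients.
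\end{abstract}

\maketitle

\section{Introduction}

A symplectic $Q$-manifold is a graded symplectic manifold together with a degree $1$ vector field $Q$ that squares to zero and preserves the symplectic form. By the work of Roytenberg \cite{royt} and \v{S}evera \cite{severa}, the nonnegatively graded examples in degrees $1$ and $2$ encode Poisson manifolds and Courant algebroids. To reduce these structures, one forms a symplectic quotient and asks whether $Q$ descends to it.

Cattaneo and Zambon \cite{cz} in degree $1$, and Bursztyn, Cattaneo, Mehta, and Zambon \cite{bcmz} in degree $2$, answered this question for symmetries given by a differential graded Lie algebra. Homological models for these reductions appear in \cite{carvalho,bc}. Mehta \cite[Theorems 5.3 and 7.1]{mehta} proved that $Q$ descends for a $Q$-Hamiltonian action of any flat homotopy Poisson Lie group $(\gG,\phi)$, a class that contains both $Q$-groups and Poisson Lie groups.

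The proof in \cite{mehta} is written out in degree $1$, and it is the only one we know for groups of this generality. It first shows that the zero level $\gC$ of the moment map is coisotropic and that $Q$ is tangent to $\gC$. It then divides into two cases. For connected $\gG$, the functions on the quotient are described by a Poisson normalizer, which $Q$ is shown to preserve. For disconnected $\gG$, a further argument is added. The vector field $\Phi$ that enters the definition of a $Q$-Hamiltonian action is identified on $\gC\times\gG$ with a product $(Q,\phi_1)$. The pair $(\gG,\phi_1)$ is then regarded as a $Q$-group acting on $\gC$, and a separate result on homotopy Poisson quotients is applied.

In this note, we show that the tangency of $Q$ is the only one of these steps that is needed. There is no need to compute $\Phi$ or to put a homological vector field on $\gG$. It is enough that $\Phi$ is related to $Q$ both by the action map $\sigma$ and by the projection $\tau$, for then
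\begin{equation*}
 (\sigma^*-\tau^*)\circ Q=\Phi\circ(\sigma^*-\tau^*),
\end{equation*}
and the functions on the quotient form the kernel of $\sigma^*-\tau^*$ on $\gC$. Coisotropy, the normalizer, the division into cases, the auxiliary $Q$-group, and the quotient lemma all drop out.

The two ingredients that remain have earlier sources. The tangency step is the one in \cite{mehta}, which has precursors in \cite{cz,bcmz}. The identity above is familiar for multiplicative vector fields on groupoids (see \cite{mx,mehta:qgpd}), and the computation we make with it has the same form as the unary case of \cite[Lemma 4.3]{mehta}. Our contribution is to observe that it applies to $\Phi$ as it stands, and that it then replaces the rest of the proof.

We recall the definitions in \S\ref{sec:actions} and give the proof in \S\ref{sec:reduction}. In \S\ref{sec:singular}, which is not used in that proof, we apply the same argument without any regularity assumptions and away from the zero level.

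\section{$Q$-Hamiltonian actions}\label{sec:actions}

This section contains only definitions, which are those of \cite{mehta}. All manifolds and Lie groups are $\Z$-graded, and the integer $n$ is arbitrary. Ideals of functions are understood as sheaves, so membership in an ideal is a local condition.

Let $\gG$ be a graded Lie group with Lie algebra $\LiegG$. By an \emph{$\ell$-vector field} on $\gG$ we mean a function on $T^*[n]\gG$ that is a homogeneous polynomial of order $\ell$ along the fibers. The canonical bracket of a $k$-vector field and an $\ell$-vector field is a $(k+\ell-1)$-vector field. Each element $v$ of $\bigS(\LiegG[-n])$, the algebra of polynomials on $\LiegG^*[n]$, extends to a left-invariant multivector field $\linv{v}$.

\begin{dfn}
A \emph{homotopy Poisson Lie group of degree $n$} is a graded Lie group $\gG$ with a multiplicative multivector field $\phi$ of total degree $n+1$ satisfying $[\phi,\phi]=0$. We write $\phi$ as a finite sum $\phi_0+\phi_1+\cdots$, where $\phi_\ell$ is an $\ell$-vector field, and we call $\gG$ \emph{flat} if $\phi_0=0$.
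\end{dfn}

We define a derivation $\widehat{d}_\phi$ of $\bigS(\LiegG[-n])$ by evaluation at the identity:
\begin{equation}\label{eqn:dhat}
 \widehat{d}_\phi v=[\phi,\linv{v}]\big|_e .
\end{equation}
In \cite{mehta}, this operator is introduced as the restriction of $[\phi,\cdot]$ to left-invariant multivector fields. The two descriptions agree, since such a field is determined by its value at $e$.

Let $(\gS,\omega,Q)$ be a symplectic $Q$-manifold of degree $n$. Thus $Q^2=0$ and $L_Q\omega=0$; the second equation says equivalently that $Q$ is a derivation of the Poisson bracket. Suppose that $\sigma:\gS\times\gG\to\gS$ is a symplectic right action with an equivariant moment map $\mu:\gS\to\LiegG^*[n]$, and let $\tau:\gS\times\gG\to\gS$ be the projection. Using the right trivialization $T^*[n]\gG=\LiegG^*[n]\times\gG$, we define a vector field $\Phi$ on $\gS\times\gG$ by
\begin{equation}\label{eqn:tau}
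 \Phi\circ\tau^*=\tau^*\circ Q
\end{equation}
and by $\Phi(\alpha)=(\mu\times1)^*[\phi,\alpha]$ for $\alpha\in C^\infty(\gG)$.

\begin{dfn}
The action is \emph{$Q$-Hamiltonian} if
\begin{align}
 Q\circ\mu^*&=\mu^*\circ\widehat{d}_\phi, \label{eqn:mu}\\
 \Phi\circ\sigma^*&=\sigma^*\circ Q. \label{eqn:sigma}
\end{align}
\end{dfn}

If $0$ is a regular value of $\mu$, then $\gC=\mu^{-1}(0)$ is a submanifold, with inclusion $i:\gC\to\gS$. Its vanishing ideal $\cI$ is generated by the functions $\mu^*v$ for $v\in\LiegG[-n]$, and the vanishing ideal $\cJ$ of $\gC\times\gG$ is generated by $\tau^*\cI$. By equivariance, $\sigma$ restricts to an action on $\gC$. A function $f$ on an invariant open subset of $\gC$ is \emph{invariant} if $\sigma^*f=\tau^*f$.

The \emph{symplectic quotient} is $\gC/\gG$. The projection $p:\gC\to\gC/\gG$ identifies its functions with the invariant functions on $\gC$, and its symplectic form is defined by $p^*\omega_\red=i^*\omega$. As in \cite{mehta}, when we speak of this form it is understood that $\gC/\gG$ is a graded manifold and that $p$ is a surjective submersion. Quotients that are not manifolds, such as may arise from free actions that are not proper, are covered in \S\ref{sec:singular}.

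\section{The reduction theorem}\label{sec:reduction}

\begin{thm}[{\cite[Theorems 5.3 and 7.1]{mehta}}]\label{thm:reduction}
Consider a $Q$-Hamiltonian action of a flat homotopy Poisson Lie group $\gG$ on a symplectic $Q$-manifold $\gS$, both of degree $n$. Assume that $0$ is a regular value of $\mu$ and that $\gG$ acts freely on $\gC=\mu^{-1}(0)$. Then $Q$ induces a symplectic homological vector field $Q_\red$ on $\gC/\gG$.
\end{thm}

\begin{proof}
Let $v\in\LiegG[-n]$. Since $\phi_0=0$, the bracket $[\phi,\linv{v}]$ has no $0$-vector component, so the polynomial $\widehat{d}_\phi v$ has no constant term. Hence $Q\mu^*v=\mu^*\widehat{d}_\phi v$ lies in $\cI$. By the Leibniz rule, $Q$ preserves $\cI$, and then by \eqref{eqn:tau}, $\Phi$ preserves $\cJ$. Thus $Q$ and $\Phi$ restrict to $\gC$ and $\gC\times\gG$, and the restrictions still satisfy \eqref{eqn:tau} and \eqref{eqn:sigma}.

If $f$ is an invariant function on $\gC$, then so is $Qf$, because
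\begin{equation}\label{eqn:key}
 \sigma^*Qf=\Phi\sigma^*f=\Phi\tau^*f=\tau^*Qf.
\end{equation}
Therefore the equation $p^*Q_\red=Qp^*$ defines a vector field $Q_\red$ on $\gC/\gG$. It is homological and symplectic, since $p^*$ is injective and
\begin{equation*}
 p^*Q_\red^2=Q^2p^*=0,\qquad p^*L_{Q_\red}\omega_\red=L_Q\,i^*\omega=i^*L_Q\omega=0.\qedhere
\end{equation*}
\end{proof}

\begin{remark}
The proof does not use the multiplicativity of $\phi$, the equation $[\phi,\phi]=0$, or the equation $\Phi^2=0$ of \cite[Lemma 5.1]{mehta}. It does not even use the formula for $\Phi(\alpha)$. Any vector field on $\gS\times\gG$ satisfying \eqref{eqn:tau} and \eqref{eqn:sigma} would serve.
\end{remark}

The proof does use flatness, \eqref{eqn:mu}, and \eqref{eqn:sigma}, once each. The following examples, with $n=1$, show that none of the three can be omitted.

\begin{examples}
\leavevmode
\begin{enumerate}
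\item Let $\gG=\R[2]$, with coordinate $t$ of degree $2$, act on $\gS=T^*[1]\gG$ by translation in $t$. The moment map is the fiber coordinate $\xi$, of degree $-1$. Take $Q=\partial/\partial\xi$ and $\phi=\phi_0=ct$, where $c\in\R$. Then $\Phi=(Q,0)$, and \eqref{eqn:sigma} holds because $Q$ is translation-invariant. For $c=0$, the group is flat and only \eqref{eqn:mu} fails. For one of the values $c=\pm1$, equation \eqref{eqn:mu} holds and only flatness fails. In both cases $Q\xi=1$, so $Q$ does not restrict to the zero level.
\item Let $\Z$, with $\phi=0$, act on $T^*[1]\R^2$ by translation in the coordinate $x$, and let $Q=[x\,\partial_x\wedge\partial_y,\cdot]$. The group is flat, and \eqref{eqn:mu} is vacuous. However, $y$ is invariant and $Qy=\pm x\,\partial_x$ is not, so $Q$ does not descend.
\end{enumerate}
\end{examples}

\section{Singular quotients and other levels}\label{sec:singular}

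Since \eqref{eqn:key} does not require $\Phi$ to be a product, it is not tied to the zero level. In this section, we make no assumption of flatness, regularity, or freeness.

Let $\fa\subseteq\bigS(\LiegG[-n])$ be a homogeneous ideal that is invariant under the coadjoint action of $\gG$. We now write $\cI$ for the ideal of $C^\infty(\gS)$ generated by $\mu^*\fa$, and $\cJ$ for the ideal of $C^\infty(\gS\times\gG)$ generated by $\tau^*\cI$. Equivariance gives $\sigma^*\cI\subseteq\cJ$, so the subalgebra
\begin{equation*}
 \cB=\{F\in C^\infty(\gS) : \sigma^*F-\tau^*F\in\cJ\}
\end{equation*}
contains $\cI$. We call $\cB/\cI$ the \emph{reduced algebra}. Replacing $\gS$ by its invariant open subsets gives the corresponding local notion.

When $\fa$ is the ideal of polynomials vanishing at $0$, this is the graded version of the algebra of \'{S}niatycki and Weinstein \cite{sw}. If in addition $0$ is a regular value, it is the algebra of invariant functions on $\gC$. The next lemma is the usual construction of its bracket and does not involve $Q$.

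\begin{lemma}\label{lemma:bracket}
The Poisson bracket of $\gS$ induces a bracket on $\cB/\cI$.
\end{lemma}

\begin{proof}
Let $F\in\cB$. Differentiating the relation $\sigma^*F-\tau^*F\in\cJ$ along $\gG$ at the identity gives $\{\mu^*v,F\}\in\cI$ for all $v\in\LiegG[-n]$. By the Leibniz rule, $\{\cI,\cB\}\subseteq\cI$, and in particular $\{\cI,\cI\}\subseteq\cI$.

It remains to check that $\cB$ is closed under the bracket. Extend the bracket to $\gS\times\gG$, treating the functions on $\gG$ as parameters. The inclusions just obtained and the Leibniz rule give $\{\cJ,\tau^*\cB\}\subseteq\cJ$ and $\{\cJ,\cJ\}\subseteq\cJ$. Since the action is symplectic, $\sigma^*$ preserves brackets. So, for $F,H\in\cB$,
\begin{equation*}
 \sigma^*\{F,H\}=\{\sigma^*F,\sigma^*H\}\equiv\{\tau^*F,\tau^*H\}=\tau^*\{F,H\}\pmod{\cJ}.\qedhere
\end{equation*}
\end{proof}

\begin{thm}\label{thm:singular}
If the action is $Q$-Hamiltonian and $\widehat{d}_\phi\fa\subseteq\fa$, then $Q$ induces a square-zero derivation of both the product and the bracket of $\cB/\cI$.
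\end{thm}

\begin{proof}
By \eqref{eqn:mu}, $Q$ preserves $\cI$, so by \eqref{eqn:tau}, $\Phi$ preserves $\cJ$. For $F\in\cB$, equations \eqref{eqn:tau} and \eqref{eqn:sigma} give
\begin{equation*}
 (\sigma^*-\tau^*)QF=\Phi(\sigma^*-\tau^*)F\in\cJ,
\end{equation*}
so $Q$ preserves $\cB$. The equation $Q^2=0$ and the two derivation rules hold in $C^\infty(\gS)$, and therefore in $\cB/\cI$.
\end{proof}

\begin{examples}
\leavevmode
\begin{enumerate}
\item If $\gG$ is flat, then $\widehat{d}_\phi$ preserves the ideal of polynomials vanishing at $0$, as we saw in \S\ref{sec:reduction}. Thus Theorem \ref{thm:reduction} remains true for the reduced Poisson algebra when the level is singular, or when the action on it fails to be free or proper.
\item For $\fa=0$, the hypothesis on $\fa$ holds for every $\phi$, flat or not. Thus $Q$ always acts on the Poisson algebra of invariant functions on $\gS$. Here $\Phi$ is in general not a product vector field, since $\Phi(\alpha)$ depends on $\mu$ through the components $\phi_\ell$ with $\ell\geq2$.
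\end{enumerate}
\end{examples}

\end{document}
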